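\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}

\title{Contiguity of unions of perfect matchings\\ and random regular uniform hypergraphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $s\ge3$, let $s\mid n$, and let $2\le r=r(n)\le\binom{n-1}{s-1}$ be arbitrary. We prove that the union of $r$ uniform perfect matchings of the complete $s$-uniform hypergraph, conditioned to be edge-disjoint, is mutually contiguous to the uniform simple $r$-regular $s$-uniform hypergraph if and only if $\log(r!)>\frac{r(s-1)}s\log r$ for all large $n$. Without the conditioning, contiguity holds if and only if, in addition, $r=o(n^{s/2-1})$. Frieze and P\'erez-Gim\'enez proved contiguity for fixed $r$. For $r\to\infty$ we also find the likelihood ratio to first order. The main inputs are a zero-free disc for a centred matching polynomial and exponential moment bounds for signed subgraph counts.
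\end{abstract}

\section{Introduction}
For fixed $r\ge3$ and even $n$, the union of $r$ random edge-disjoint perfect matchings of $K_n$ is contiguous to the random $r$-regular graph \cite{Jan,MRRW}. Frieze and P\'erez-Gim\'enez \cite{FP} proved the same for $s$-uniform hypergraphs, whenever $s\ge3$ and $r$ are fixed and
\begin{equation}\label{eq:cond}
 f_{r,s}:=\log(r!)-\frac{r(s-1)}s\log r>0 .
\end{equation}
This condition holds for all $r\ge e^s$. Here we let $r$ be any function of $n$.

Let $N=\binom{n-1}{s-1}$ be the degree of the complete $s$-uniform hypergraph on $[n]$. Write $H_{n,r,s}$ for a uniformly random $r$-regular subhypergraph of it, and $U_{n,r,s}$ for the multiset union of $r$ of its perfect matchings, chosen uniformly and independently. Let $U^*_{n,r,s}$ be $U_{n,r,s}$ conditioned to have no repeated edge. By Baranyai's theorem \cite{Bar} this is defined for all $r\le N$. Two sequences of laws are \emph{mutually contiguous} if the same sequences of events have probability $o(1)$ under both.

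\begin{theorem}\label{thm:main}
Fix $s\ge3$. Let $n\to\infty$ with $s\mid n$, and let $2\le r=r(n)\le N$.
\begin{enumerate}[(a)]
\item $U^*_{n,r,s}$ and $H_{n,r,s}$ are mutually contiguous if and only if \eqref{eq:cond} holds for all large $n$.
\item $U_{n,r,s}$ and $H_{n,r,s}$ are mutually contiguous if and only if \eqref{eq:cond} holds for all large $n$ and $r=o(n^{s/2-1})$.
\end{enumerate}
\end{theorem}

The ``only if'' statements are easy. The new content is contiguity for every $r\to\infty$.

The likelihood ratio in (a) is proportional to the number of 1-factorisations, that is, partitions into perfect matchings. For large $r$ it is governed by the single statistic
\[
 X(G)=\sum_{\{e,f\}\subseteq G,\ e\ne f}(|e\cap f|-1)_+ .
\]
\begin{theorem}\label{thm:ratio}
Suppose also that $r\to\infty$. There are numbers $c_n>0$ such that w.h.p.\ $H=H_{n,r,s}$ has $(1+o(1))c_ne^{X(H)/r}$ 1-factorisations. If $r\sim N$, then the total variation distance between $U^*_{n,r,s}$ and $H_{n,r,s}$ tends to zero.
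\end{theorem}
We do not give a closed formula for $c_n$. For slowly growing $r$ the distance does not tend to zero; see Lemma \ref{lem:small}(b). The proof for $r=N-1$ also gives the following.

\begin{theorem}\label{thm:bar}
For each $s\ge3$ there is $\kappa>0$ such that the first $\lfloor n^\kappa\rfloor$ matchings of a uniformly random ordered 1-factorisation of the complete $s$-uniform hypergraph are within total variation distance $o(1)$ of independent uniform perfect matchings.
\end{theorem}

For graphs of growing degree, Hollom, Lichev, Mond, Portier and Wang \cite{HLMPW}, building on Gao \cite{Gao}, proved one direction of contiguity for $3\le r\le n^{1/10}$. They conjectured both directions for $3\le r\le n-3$. Theorem \ref{thm:main}(a) is the hypergraph form of their conjecture; our proof needs $s\ge3$. For hypergraphs, Cheng, Glock and Lane \cite{CGL} found 1-factorisations in regular hypergraphs of large minimum codegree. Hou and Zhang \cite{HZ} found them in dense random regular hypergraphs, among others, and counted them up to a factor $e^{o(rn)}$. Contiguity requires comparing the count with its mean up to a bounded factor.

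As in \cite{HLMPW}, we add one matching at a time. Section \ref{sec:small} extends the second moment calculation of \cite{FP} to degrees up to a small power of $n$. Sections \ref{sec:diag} and \ref{sec:count} express the number of perfect matchings of a quasirandom regular hypergraph through signed subgraph counts. Section \ref{sec:switch} bounds the exponential moments of these counts. Sections \ref{sec:chain} and \ref{sec:end} multiply the steps together.

Several ideas are borrowed. We expand about the complete hypergraph as Godsil \cite{God} does for graphs, and truncate a logarithm in a zero-free disc as Barvinok \cite{Barv} does. Concentration comes from Chatterjee's form of Stein's method \cite{Cha}, which Cook \cite{Cook} combined with switchings. Lemma \ref{lem:good} follows the counting comparison of Kwan \cite{Kwan} and uses an entropy bound of Luria \cite{Lur}.

\paragraph{Use of AI} This paper, including its proofs, was produced by an AI model.

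\section{The second moment for small degrees}\label{sec:small}
Let $m=n/s$, $\alpha=(s-1)/s$ and $\sigma=(s-1)/2$. Let $\cR_j$ be the set of simple $j$-regular $s$-uniform hypergraphs on $[n]$, with uniform law $P_j$. Let $\cT_r$ be the set of ordered $r$-tuples of edge-disjoint perfect matchings, with uniform law $Q_r$. Let $L_r$ be the density of $U^*_{n,r,s}$ with respect to $P_r$. The letters $C,c$ denote positive constants that may change from line to line.

Let $T_s(x)$ be the number of partitions of an $x$-set into $s$-sets. For positive multiples $x$ of $s$,
\begin{equation}\label{eq:stirling}
 T_s(x)=\sqrt s\,(x/e)^{\alpha x}((s-1)!)^{-x/s}e^{O(1/x)} .
\end{equation}
Put $\varphi(j)=m\log(j/e^{s-1})$, so that $\log T_s(n)=\varphi(N)+O(1)$.

In the configuration model, vertex $v$ receives $d_v$ points and the points are partitioned uniformly into $s$-sets. We quote three results.
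\begin{itemize}
\item[(BC)] If a random permutation $\rho$ of $[r]$ has relative entropy $D$ with respect to the uniform law, and $a_{ij}=\Pp(\rho(i)=j)$, then $\sum_{i,j}a_{ij}\log(ra_{ij})\le\frac{r\log r}{\log(r!)}D$. See \cite[(4.13)]{BC}.
\item[(BG)] If $M=\sum_v d_v\to\infty$ and $\max_v d_v^3=o(M)$, then the configuration is simple with probability $\exp(-\frac\sigma M\sum_v d_v(d_v-1)+o(1))$. See \cite[Theorem 1.1]{BG}.
\item[(GW)] If $Y\ge0$ is integer valued, $\lambda\to\infty$, and $\E(Y)_t\sim\lambda^t$ uniformly for $t=O(\sqrt\lambda)$, then $(Y-\lambda)/\sqrt\lambda$ is asymptotically standard normal. See \cite{GW}.
\end{itemize}

Take a sample from $P_d$ and $r-d$ uniform perfect matchings, all independent. They are edge-disjoint with probability $1-O(r^2/n)$. Conditional on this, let $L_{r,d}$ be the density of their union with respect to $P_r$. Thus $L_{r,1}=L_r$.

\begin{lemma}\label{lem:small}
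There is $0<\kappa\le1/(10s)$ such that the following hold if $r\to\infty$ and $r\le n^{2\kappa}$.
\begin{enumerate}[(a)]
\item For $1\le d\le\sqrt r$ we have $\E_{P_r}L_{r,d}^2\le\exp\bigl(\sigma^2+\sigma\frac{(d-1)^2}{r-1}+o(1)\bigr)=O(1)$.
\item Under $P_r$, $\log L_r$ tends in distribution to a normal variable with mean $-\sigma^2/2$ and variance $\sigma^2$. Moreover $\log L_r-X/r$ is w.h.p.\ within $o(1)$ of a deterministic number.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $\kappa$ so small that the errors of the form $n^{-c}(r\log n)^{O(1)}$ below are $o(1)$.

(a) Let $q=r-d+1$ and $p=(q-1)^2$. Split $[r]$ into blocks $I_1,\dots,I_q$ of sizes $d_1=\dots=d_{q-1}=1$ and $d_q=d$. In the $r$-regular configuration model, let $Z$ count the colourings of the $s$-sets in which every vertex has $d_a$ points of colour $a$, for each $a$. Let $\rho_1,\dots,\rho_n$ be independent uniform permutations of $[r]$, and put $\xi_{ab}=\sum_v|\rho_v(I_a)\cap I_b|$. Two colourings are both valid exactly when each class of points with a given pair of colours is partitioned separately. Hence, as in \cite{FP},
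\[
 \frac{\E Z^2}{(\E Z)^2}=\sum_x\Pp(\xi=x)A(x),\qquad A(x)=\frac{T_s(rn)}{\prod_aT_s(d_an)^2}\prod_{a,b}T_s(x_{ab}).
\]
Put $\mu_{ab}=nd_ad_b/r$, $B(x)=\sum x_{ab}\log(x_{ab}/\mu_{ab})$ and $V(x)=\sum(x_{ab}-\mu_{ab})^2/\mu_{ab}$. By \eqref{eq:stirling}, $A(x)\le C^{r^2}e^{\alpha B(x)}$.

Condition on $\xi=x$ and average the laws of the $\rho_v$. By superadditivity and convexity, this average has relative entropy at most $-\frac1n\log\Pp(\xi=x)$. So (BC) and the log-sum inequality give $\Pp(\xi=x)\le e^{-(1-o(1))B(x)}$. There are at most $(rn+1)^{r^2}$ tables $x$, so those with $B(x)>r^2\log^2n$ contribute $o(1)$. The other tables, which we call central, have $\|x-\mu\|\le\sqrt n(r\log n)^{O(1)}$. For them $A(x)\le(1+o(1))s^{p/2}e^{\alpha V(x)/2}$.

We identify a table with its $p$ entries having $a,b<q$. Then $\xi$ is a sum of $n$ independent copies of a 0/1 vector with covariance $\Sigma=\frac1{r-1}(I-\one\one^{\mathsf T}/r)^{\otimes2}$. The eigenvalues of $\Sigma$ lie in $[r^{-3},1]$. Since $\Sigma^{-1}=(r-1)(I+\one\one^{\mathsf T}/d)^{\otimes2}$, we have $(x-\mu)^{\mathsf T}(n\Sigma)^{-1}(x-\mu)=\frac{r-1}rV(x)$.

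Let $\psi$ be the moment generating function of one copy, let $x$ be central, and put $\beta=(n\Sigma)^{-1}(x-\mu)$. Fourier inversion gives
\[
 \Pp(\xi=x)\le(2\pi)^{-p}\int_{[-\pi,\pi]^p}|\psi(\beta+i\theta)|^ne^{-\beta\cdot x}\,d\theta .
\]
For $\|\theta\|_\infty\le n^{-2/5}$, Taylor expansion shows that the integrand is $\exp(-\frac{r-1}{2r}V(x)-\frac n2\theta^{\mathsf T}\Sigma\theta+o(1))$. For other $\theta$, fix $u\in I_q$, and pair each permutation having $\rho(I_a)=I_b$ and $\rho(u)=u$ with the one in which these two values are exchanged. Their vectors differ by the unit vector $(a,b)$. So $|\psi(\beta+i\theta)|\le\psi(\beta)(1-c\|\theta\|_\infty^2/r^2)$, and these $\theta$ are negligible. Thus $\Pp(\xi=x)$ is at most $1+o(1)$ times the normal density with mean $\mu$ and covariance $n\Sigma$.

Only $x\in s\mathbb Z^p$ contribute, and $V$ varies by $o(1)$ on a cube of side $s$ about a central table. Comparing the sum with a Gaussian integral gives
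\[
 \frac{\E Z^2}{(\E Z)^2}\le(1+o(1))\,s^{-p/2}\Bigl(1-\frac{\alpha r}{r-1}\Bigr)^{-p/2}=(1+o(1))\Bigl(\frac{r-1}{r-s}\Bigr)^{(r-d)^2/2}.
\]
By (BG), the configuration is simple with probability $p_1\sim e^{-\sigma(r-1)}$. Weighting by $Z$ produces a union of independent configurations of degrees $d_a$, which is simple with probability $p_2\sim e^{-\sigma(d-1)}$. Therefore $L_{r,d}=p_1Z/(p_2\E Z)$ and $\E_{P_r}L_{r,d}^2\le p_1p_2^{-2}\E Z^2/(\E Z)^2$. Expanding the logarithm proves (a).

(b) Let $F$ be a fixed hypergraph with $O(r)$ edges and bounded maximum degree. Apply (BG) to the residual degrees. A second application shows that the residual hypergraph w.h.p.\ avoids $F$. This gives
\[
 P_r(F\subseteq G)\sim(r^{s-1}N)^{-|F|}\prod_v(r)_{\deg_F(v)} .
\]
Under $Q_r$, the union contains $F$ with probability asymptotic to $N^{-|F|}$ times the number of proper $r$-edge-colourings of $F$.

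A \emph{2-cycle} is a pair of edges with at least two common vertices. The complete hypergraph has $(1+O(1/n))\sigma^2N^2$ of them. Let $Y$ count the 2-cycles of $G$ that are vertex-disjoint from all the others. Given $t=O(r)$ disjoint 2-cycles, the expected number of further 2-cycles meeting them is $O(tr^2/n)$. So $\E(Y)_t\sim\lambda^t$, where $\lambda=\sigma^2(r-1)^2$ under $P_r$ and $\lambda=\sigma^2r(r-1)$ under $Q_r$. By (GW), $\hat Y=(Y-\sigma^2(r-1)^2)/(\sigma(r-1))$ tends to a standard normal variable $\mathcal Z$ under $P_r$, and to $\mathcal Z+\sigma$ under $Q_r$.

For bounded continuous $\phi$, expanding the square and using (a) gives
\[
 \limsup\E_{P_r}(L_r-\phi(\hat Y))^2\le\E\bigl(e^{\sigma\mathcal Z-\sigma^2/2}-\phi(\mathcal Z)\bigr)^2 .
\]
Hence $L_r-e^{\sigma\hat Y-\sigma^2/2}\to0$ in probability. Finally, a first moment bound gives $P_r(X\ne Y)=O(r^4/n)$.
\end{proof}

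\section{Short cycles and signed subgraph counts}\label{sec:diag}
From now on
\[
 k=\lfloor n^\kappa\rfloor,\qquad \eps=k^{-\gamma},
\]
where $0<\gamma\le1/10$ is any constant. Implicit constants may depend on $s,\kappa,\gamma$.

For a weight $a=(a_e)$ on the $s$-sets, put $a(z)=\sum_ea_e\prod_{v\in e}z_v$. Let $W_a$ be the $n\times n$ matrix with zero diagonal and other entries $\sum_{e\ni u,v}a_e$. With $\|\cdot\|$ the operator norm, define
\[
 \|a\|_\square=\frac1n\max\{|a(z)|:z\in\mathbb C^n,\ |z_v|\le1\},\qquad \|a\|_*=\max\{\|W_a\|,\|a\|_\square\}.
\]
For $G\in\cR_j$ with $j\ge k$, let $\widetilde G=\one_G-j/N$ be its centred indicator; we use this notation for regular hypergraphs of smaller degree too. Put
\[
 w=\widetilde G/j,\qquad \bar w=w+1/N=\one_G/j,\qquad \hat w=w+2/N,\qquad W=W_w,\qquad \hat W=W_{\hat w}.
\]
Then $|w_e|\le\hat w_e$, $\sum_{e\ni v}w_e=0$ and $\sum_{e\ni v}\hat w_e=2$. Also $\hat W=W+\frac{2(s-1)}{n-1}(\one\one^{\mathsf T}-I)$. So if $\|W\|\le\eps$ then, for fixed $i\ge1$ and all $S\subseteq[n]$,
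\begin{equation}\label{eq:mix}
 \hat W_{uv}=O(\eps),\qquad \one_S^{\mathsf T}\hat W^i\one_S=O(\eps+|S|/n)|S| .
\end{equation}
Let $j_*=\min\{j,N-j\}$. For $j_*\ge k$, call $G\in\cR_j$ \emph{good} if $\|\widetilde G\|_*\le\eps^2j_*$. The complement $G^c$ has centred indicator $-\widetilde G$, so it is good exactly when $G$ is.

A \emph{diagram} $\Gamma$ is an $s$-uniform multi-hypergraph of bounded size, possibly with isolated vertices, in which each edge is either \emph{ordinary} or \emph{blank}. It has $v(\Gamma)$ vertices, $\omega(\Gamma)$ components and $\ell(\Gamma)$ ordinary edges, counted with multiplicity. Let $\chi(\Gamma)$ be $s-1$ times the number of distinct $s$-sets that are edges, minus $v(\Gamma)$. Define
\[
 [\Gamma]=N^{-\#\text{blank edges}}\sum_{\phi}\ \prod_{e\text{ ordinary}}w_{\phi(e)},\qquad \Phi_\Gamma=n^{1-\omega(\Gamma)}[\Gamma],
\]
where $\phi$ runs over injections from $V(\Gamma)$ to $[n]$. An edge is \emph{pendant} if at least $s-1$ of its vertices have degree one. A \emph{core} is a nonempty diagram with no blank, repeated or pendant edge and no isolated vertex. Every component of a core has at least two edges and has $\chi\ge0$.

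\begin{lemma}\label{lem:reduce}
For each diagram $\Gamma$ we have $[\Gamma]=\beta_0+\sum_J\beta_J[J]$ on $\cR_j$. The sum is over cores with $\ell(J)\le\ell(\Gamma)$, the coefficients do not depend on $G$, and
\[
 \beta_0=O\bigl(n^{-\chi(\Gamma)}j^{-\ell(\Gamma)/2}\bigr),\qquad \beta_J=O\bigl(n^{\omega(\Gamma)-\omega(J)}j^{-(\ell(\Gamma)-\ell(J))/2}\bigr).
\]
If $\Gamma$ has no blank edge or isolated vertex, then the cores with $\ell(J)=\ell(\Gamma)$ that occur satisfy $\beta_J=O(1)$, $\omega(J)\le\omega(\Gamma)$ and $v(J)\le v(\Gamma)$.
\end{lemma}
\begin{proof}
Apply the following rules in any order for as long as possible.
\begin{enumerate}[(i)]
\item Delete a blank edge, with a factor $1/N$. This raises $\omega$ and lowers $\chi$ by at most $s-1$ each.
\item Delete an isolated vertex, with a factor $n-O(1)$. This lowers $\omega$ and raises $\chi$ by one.
\item Replace two copies of an ordinary edge by one ordinary or one blank edge, using $w_e^2=(\frac1j-\frac2N)w_e+(\frac1j-\frac1N)\frac1N$.
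\item Sum over $s-1$ vertices of degree one in an ordinary pendant edge. Since $\sum_{e\ni v}w_e=0$, we get $[\Gamma]=-\sum[\Gamma']$, where $\Gamma'$ arises by identifying a nonempty set of these vertices with distinct vertices outside the edge. This does not raise $\omega$. It does not lower $\chi$, because the edge can coincide with another only if all $s-1$ vertices disappear.
\end{enumerate}
The process ends with cores and the empty diagram. Each step from $\Gamma$ to $\Gamma'$ has coefficient $O(j^{-(\ell-\ell')/2}\min\{n^{\omega-\omega'},n^{\chi'-\chi}\})$, which proves the bounds. The terms in the last assertion arise by rule (iv) alone.
\end{proof}

\begin{lemma}\label{lem:large}
Every core $J$ has $\Phi_J=O(n)$. There is a constant $\ell_0\ge3$ such that, if $\|W\|\le\eps$, then $\Phi_J=O(\eps n)$ for every core, and $\Phi_J=O(n^{-2s})$ when $\ell(J)>\ell_0$.
\end{lemma}
\begin{proof}
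Let $\hom(\Gamma)$ be the sum defining $[\Gamma]$ taken over all maps $\phi$, where a collapsed edge has weight zero. By M\"obius inversion, $[J]$ is a fixed combination of the $\hom(\Gamma)$ for quotients $\Gamma$ of $J$. These have $\ell(J)$ edges and at most $\omega(J)$ components, and $\hom$ is multiplicative over components. So it suffices to show, for connected $\Gamma$, that $\hom(\Gamma)/n$ is $O(1)$ always, is $O(\eps)$ if $\|W\|\le\eps$, and is $O(n^{-2s-1})$ if in addition $\Gamma$ has sufficiently many edges.

Order the edges so that each edge after the first meets the union of the earlier ones. Suppose that $i$ edges meet this union in at least two vertices. Summing absolute values in reverse order gives $\hom(\Gamma)=O(n)$, and $O(n\eps^i)$ under \eqref{eq:mix}. If there is a pendant edge, as there is when $i=0$, then $\hom(\Gamma)=0$.

It remains to treat large $\Gamma$ with bounded $i$ and no pendant edge. Delete the vertices of degree one from the incidence graph. What is left has minimum degree at least two and bounded cycle rank, so it has a long path of nodes of degree two. This gives a path of $p$ edges in $\Gamma$, with $p$ as large as we wish, attached to the rest only at its two ends. Summing over its other vertices gives a constant times an entry of $W^p$. The rest has at most two components, so $\hom(\Gamma)=O(n^2\eps^p)$.
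\end{proof}

Define
\[
 \Delta_\ell=\Delta_\ell(G)=n^{-2s}+\sum_{J:\ \ell\le\ell(J)\le\ell_0}|\Phi_J| .
\]
Note that $j^{-1/2}$ and $1/n$ are at most $\eps$. So the two lemmas show that, if $\|W\|\le\eps$, then
\begin{equation}\label{eq:diag}
 \Phi_\Gamma=n^{1-\omega(\Gamma)}\beta_0+O(\Delta_{\ell(\Gamma)}+\eps\Delta_2).
\end{equation}

\section{Counting perfect matchings}\label{sec:count}
Let $G\in\cR_j$ be good, and consider real weights
\begin{equation}\label{eq:a}
 a_e=w_e+O(\eps)\bar w_e .
\end{equation}
Then $|a_e|\le2\hat w_e$, $\sum_{e\ni v}a_e=O(\eps)$ and $\|a\|_*=O(\eps)$. Define $F(t)=\sum_M\prod_{e\in M}ta_e$, summed over all matchings $M$ of the complete hypergraph, of any size.

Let $\zeta_1,\dots,\zeta_n$ be independent copies of $2e^{i\theta}$, where $\theta$ has density $(1+\cos\theta)/2\pi$. Then $\E\zeta_v=1$ and $\E\zeta_v^p=0$ for $p\ge2$. Therefore
\begin{equation}\label{eq:zeta}
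 \sum_M\prod_{e\in M}\Bigl(ta_e\prod_{v\in e}z_v\Bigr)=\E\exp\bigl(t\,a(z_1\zeta_1,\dots,z_n\zeta_n)\bigr).
\end{equation}
In particular, the coefficient $F_p$ of $t^p$ in $F$ satisfies $|F_p|\le(C\eps n)^p/p!$, and $|F(t)|\le e^{C\eps n|t|}$.

\begin{lemma}\label{lem:zero}
$F$ has no zero in a disc $|t|\le R$, where $R\ge n^c$.
\end{lemma}
\begin{proof}
Fix an integer $h$ with $\eps^{h/2}\le1/n$, and put
\[
 \delta=\eps^{1/(4s+8)},\qquad R=\delta^{-1/(h+1)},\qquad \beta=\delta^{s+1}.
\]
Let $|t|\le R$. For $S\subseteq[n]$ let $F^S$ be the part of the sum $F(t)$ coming from matchings that cover $S$. Put $\mathcal M=\max_S\delta^{-|S|}|F^S|$.

\begin{claim}\label{cl:max}
$\mathcal M\le\max\{|F(t)|,e^{-\beta n/2}\}$.
\end{claim}
{\em Proof of Claim \ref{cl:max}}\\
Set $z_v=1$ outside $S$ in \eqref{eq:zeta}. Then $F^S$ is the coefficient of $\prod_{v\in S}z_v$. If $|S|\ge\beta n$, Cauchy's estimate on circles of radius $e/\delta$ gives
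\[
 \delta^{-|S|}|F^S|\le\exp(-\beta n+CR\delta^{-s}\eps n)\le e^{-\beta n/2}.
\]
So it is enough to show, for $\mathcal M>0$, that the maximum is not attained when $1\le|S|<\beta n$.

By \eqref{eq:mix}, some $v\in S$ has $\sum_{i=1}^h(\hat W^i\one_S)_v=O(\beta)$. Let $S'=S-v$. Put $x_u=F^{S'+u}/(\delta^{|S|}\mathcal M)$ for $u\notin S'$, and $x_u=0$ for $u\in S'$. Thus $|x_u|\le1$. For $u\notin S'$, choose the edge covering $u$ and apply inclusion--exclusion. This gives an equation of Kirkwood--Salzburg type,
\[
 F^{S'+u}=t\sum_{e\ni u}a_e\sum_{U\subseteq e}(-1)^{|U|}F^{(S'\setminus e)\cup U}.
\]
Divide by $\delta^{|S|}\mathcal M$, and write $g=\hat W\one_{S'}$. The edges meeting $S'$ contribute $O(R\delta^{-s}g_u)$. Among the other edges, the sets $U\subseteq\{u\}$ contribute $O(R\delta^{-1}(\eps+g_u))$, because $\sum_{e\ni u}a_e=O(\eps)$. The sets with $|U|\ge2$ contribute $O(R\delta)$. The remaining singletons contribute $-t(W_ax)_u+O(Rg_u)$. For $u\in S'$ we simply use $t(W_ax)_u=O(R)$. Hence
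\[
 x=-tW_ax+y,\qquad |y|\le CR\bigl(\delta\one+\delta^{-s}(\hat W+I)\one_{S'}\bigr)\quad\text{coordinatewise}.
\]
Iterate $h$ times and look at coordinate $v\notin S'$. We obtain
\[
 |x_v|\le(CR\eps)^h\sqrt n+CR^h(\delta+\delta^{-s}\beta)=o(1).
\]
{\em End of proof of Claim \ref{cl:max}}

Let $\rho\le R$ be maximal such that $|F|\ge e^{-\beta n/2}$ on $|t|\le\rho$. On this disc, Claim \ref{cl:max} gives
\[
 |F'(t)|=\Bigl|\sum_ea_e\sum_{U\subseteq e}(-1)^{|U|}F^U\Bigr|\le Cn|F(t)| .
\]
The function $C\eps nR-\log|F|$ is nonnegative and harmonic there, and $F(0)=1$. By Harnack's inequality, $\log|F|\ge-C\sqrt\eps nR$ on $|t|\le(1-\sqrt\eps)\rho$. The bound on $F'/F$ extends this to $|t|\le\rho$. Since $\sqrt\eps R=o(\beta)$, maximality forces $\rho=R$.
\end{proof}

Write $\log F(t)=\sum_{p\ge1}\psi_p(a)t^p$. Lemma \ref{lem:zero} and the Borel--Carath\'eodory inequality give $|\psi_p|\le C\eps nR^{1-p}$. So there is a constant $p_0$ such that
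\begin{equation}\label{eq:trunc}
 \log F(t)=\sum_{p\le p_0}\psi_p(a)t^p+O(n^{-2s})=O(\eps n)\qquad(|t|\le2).
\end{equation}
The function $F$ is multiplicative over weights with vertex-disjoint supports. Hence $\psi_p(a)$ is a sum of products $a_{e_1}\cdots a_{e_p}$ over connected $p$-tuples, with coefficients depending only on the isomorphism type. In particular $\psi_1=\sum_ea_e$ and $\psi_2=-\frac12\sum_{e\cap f\ne\emptyset}a_ea_f$.

Let $K_{ef}=(|e\cap f|-1)_+$ and put
\[
 \bar X(G)=\frac12\sum_{e\ne f}K_{ef}\widetilde G_e\widetilde G_f .
\]
On $\cR_j$ this differs from $X$ by a constant. Also $\bar X(G^c)=\bar X(G)$ and $\bar X=O(j^2\Delta_2)$.

\begin{lemma}\label{lem:step}
For $k\le j\le N-k$ there is $y_j=e^{\varphi(j)+O(\eps n)}$ such that every good $G\in\cR_j$ satisfies
\[
 \sum_{M\subseteq G}\exp\Bigl(\frac{\bar X(G-M)}{j-1}\Bigr)=y_j\exp\Bigl(\frac{\bar X(G)}j+O(\eps^{1/3}\Delta_2+\Delta_3)\Bigr),
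\]
where $M$ runs over perfect matchings.
\end{lemma}
\begin{proof}
On $\cR_j$, $\bar X$ equals $\frac12\langle\widetilde G,K\widetilde G\rangle-\sigma mj(1-j/N)$. Therefore
\[
 \bar X(G-M)=\bar X(G)-j\sum_{e\in M}(Kw)_e+c_j,
\]
where $c_j=O(n)$ depends on neither $G$ nor $M$. By \eqref{eq:mix}, $(Kw)_e=O(\eps)$. Put $\vartheta=j/(j-1)$ and
\[
 a_e=w_e+\bar w_e\bigl(e^{-\vartheta(Kw)_e}-1\bigr),
\]
which satisfies \eqref{eq:a}. The sum in the lemma is $e^{(\bar X(G)+c_j)/(j-1)}j^m\sum_M\prod_{e\in M}(a_e+1/N)$, where $M$ now runs over all perfect matchings of $[n]$. Expanding the product gives
\[
 \sum_M\prod_{e\in M}\Bigl(a_e+\frac1N\Bigr)=\frac{T_s(n)}{N^m}\sum_{p\le m}\tau_pF_p,\qquad \tau_p=\frac{N^pT_s(n-sp)}{T_s(n)}=\prod_{b=1}^{s-1}\prod_{i<p}\frac{m-b/s}{m-b/s-i}.
\]
Here $\tau_p\le C^p$. Moreover $\tau_p=\E\tau^p$ for $\tau=\prod_b(m-b/s)/\gamma_b$, where the $\gamma_b$ are independent Gamma variables of shapes $m+1-b/s$. So the last sum is $\E F(\tau)$.

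The event $\mathcal B=\{|\tau-1|>\eps^{1/3}\}$ has probability at most $\exp(-c\eps^{2/3}n)$. Using Cauchy--Schwarz for $p\le m/2$,
\[
 \E[|F(\tau)|;\mathcal B]\le\sum_{p\le m/2}|F_p|\sqrt{\tau_{2p}\Pp(\mathcal B)}+\sum_{p>m/2}(C\eps)^p\le\exp(-c\eps^{2/3}n).
\]
By \eqref{eq:trunc}, $F(\tau)=e^{O(\eps n)}$ is positive outside $\mathcal B$. So discarding $\mathcal B$ causes a relative error $O(n^{-2s})$.

Now let $|t-1|\le\eps^{1/3}$. Truncate the exponential series in $a_e$ after a large constant number of terms; this changes \eqref{eq:trunc} by $O(n^{-2s})$. Since $\bar w=w+1/N$, the sum in \eqref{eq:trunc} becomes a combination of connected diagrams with bounded coefficients. Below, ``constant'' means independent of $G$. There are four kinds of term.
\begin{itemize}
\item Diagrams with $\ell\le1$ are constant.
\item Diagrams with $\ell\ge3$ are constant up to $O(\Delta_3+\eps\Delta_2)$, by \eqref{eq:diag}.
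\item Suppose that $\ell=2$ and there are blank edges. Each blank edge comes with a factor $(Kw)_e$, so it shares two vertices with an ordinary edge. Rules (i) and (ii) then give a factor $O(1/n)$. By the last part of Lemma \ref{lem:reduce}, the diagram is constant up to $O(\Delta_2/n)$.
\item The remaining terms are $-\vartheta t\langle w,Kw\rangle+t^2\psi_2(w)$. Since $\one_{e\cap f\ne\emptyset}=|e\cap f|-K_{ef}$, we have $\psi_2(w)=\frac12\langle w,Kw\rangle$. So they equal a constant plus $(t^2-2\vartheta t)\bar X/j^2$.
\end{itemize}
Thus $\log F(t)=B(t)-\bar X/j^2+O(\eps^{1/3}\Delta_2+\Delta_3)$, where $B$ is real and independent of $G$. By \eqref{eq:trunc} and Lemma \ref{lem:large}, $B(t)=O(\eps n)$. Since $\frac1{j-1}-\frac1{j^2}=\frac1j+O(j^{-3})$, the lemma holds with
\[
 y_j=e^{c_j/(j-1)}(j/N)^mT_s(n)\,\E[e^{B(\tau)};\mathcal B^c].\qedhere
\]
\end{proof}

\section{Switchings and exponential moments}\label{sec:switch}
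Let $G\in\cR_j$ and $x\ne y$. Let $\cD_{xy}$ be the family of $(s-1)$-sets $A$ avoiding $x,y$ with $A+x\in G$ and $A+y\notin G$. By regularity, $D_{xy}:=|\cD_{xy}|=|\cD_{yx}|$. For $A\in\cD_{xy}$ and $B\in\cD_{yx}$, the \emph{switching} at $A,B$ replaces
\[
 e=A+x,\quad f=B+y\qquad\text{by}\qquad e'=A+y,\quad f'=B+x .
\]
It preserves the degrees and $D_{xy}$. We use two continuous-time Markov chains.

\emph{On $\cR_j$.} For each unordered pair $\{x,y\}$, perform each switching at rate $1/(nD_{xy})$. This is reversible for $P_j$.

\emph{On $\cT_j$.} For each $\{x,y\}$, draw an arc from $A$ to $B$ whenever $A+x$ and $B+y$ are different edges of the same matching. With $G$ the union, the arcs form disjoint cycles together with $D_{xy}$ paths from $\cD_{xy}$ to $\cD_{yx}$. For each path, at rate $1/n$, exchange $x$ and $y$ in all its matchings. This reverses the path, keeps the matchings disjoint, and performs one switching on $G$ and hence on $G^c$. It is reversible for $Q_j$.

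In both chains each member of $\cD_{xy}\cup\cD_{yx}$ is used at total rate $1/n$. So the generator $\cL$ satisfies
\begin{equation}\label{eq:linear}
 \cL w_e=\frac1n\sum_{e':|e\cap e'|=s-1}(w_{e'}-w_e).
\end{equation}
Switchings involving a given vertex occur at total rate $O(j)$. Write $\mathrm d g$ for the change of a function $g$ in a move, and $\cV g=\sum\text{rate}\cdot(\mathrm dg)^2$. Reversibility gives $\E\cL g=0$ and
\begin{equation}\label{eq:dir}
 -\E[g_1\cL g_2]=\tfrac12\E\sum\text{rate}\cdot\mathrm dg_1\,\mathrm dg_2 .
\end{equation}

\begin{lemma}\label{lem:norm}
Let $j\ge k$. Let $G$ have law $P_j$, or be the union under $Q_j$, or the complement of the union under $Q_{N-j}$. For each fixed integer $q\ge1$,
\begin{equation}\label{eq:trace}
 \cL\tr W^{2q}\le-\tr W^{2q}+Cnj^{-q}.
\end{equation}
Moreover $\Pp(\|w\|_*>j^{-1/4})$ is smaller than any fixed power of $n$.
\end{lemma}
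\begin{proof}
From \eqref{eq:linear} and $W\one=0$ we get $\cL W=-2(1-1/n)W$. The matrix $\mathrm dW$ has entries $O(1/j)$ and is supported on $e\cup f$. Put $\lambda_u=((W^{2q})_{uu})^{1/2q}$. The spectral theorem and H\"older's inequality give $|(W^p)_{uv}|\le\max\{\lambda_u,\lambda_v\}^p$ for $p\le2q$. So the terms with at least two factors $\mathrm dW$ contribute at most
\[
 C\sum_u\sum_{i=2}^{2q}j^{1-i}\lambda_u^{2q-i}\le\sum_u(\lambda_u^{2q}+Cj^{-q}).
\]
The linear term is $-4q(1-1/n)\tr W^{2q}$. This proves \eqref{eq:trace}. Hence $\E\tr W^{2q}\le Cnj^{-q}$, and Markov's inequality deals with $\|W\|$.

Next let $g=\sum_eu_ew_e$ with bounded real $u_e$. The right side of \eqref{eq:linear} is the generator of a symmetric random walk on $s$-sets. Two copies of this walk can be coupled to meet in bounded expected time. So its Poisson equation has a bounded solution: there is $\tilde g=\sum_e\tilde u_ew_e$ with bounded $\tilde u_e$ and $\cL\tilde g=-g$. Both $\mathrm dg$ and $\mathrm d\tilde g$ are $O(1/j)$, and the total rate is $O(nj)$. For $\lambda>0$, \eqref{eq:dir} and $|e^a-e^b|\le|a-b|(e^a+e^b)/2$ give $\E ge^{\lambda g}\le C\lambda(n/j)\E e^{\lambda g}$. Thus $\E e^{\lambda g}\le e^{C\lambda^2n/j}$.

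Since $w(z)$ is affine in each variable, $n\|w\|_\square$ is at most the maximum of $|w(z)|$ over $z\in\{\pm1\pm i\}^n$. A union bound gives
\begin{equation}\label{eq:cut}
 \Pp(\|w\|_\square>x)\le4^{n+1}e^{-cx^2jn},
\end{equation}
which completes the proof.
\end{proof}

For the rest of this section we use the chain on $\cR_j$, with $k\le j\le N/2$. For cores with the same number of edges, write $J'\prec J$ if $\omega(J')>\omega(J)$, or if $\omega(J')=\omega(J)$ and $v(J')<v(J)$. Let $i_J\ge1$ be the sum of the degrees of those vertices of $J$ that have degree at least two.

\begin{lemma}\label{lem:drift}
Let $J$ be a core with $\ell\le\ell_0$ edges. If $\|W\|\le\eps$, then
\begin{align}
 \cL\Phi_J&=-i_J\Phi_J+O\Bigl(j^{-1}\one_{\ell=2}+\sqrt\eps\,(j^{-1}+\Delta_2)+\sum_{J'\prec J}|\Phi_{J'}|\Bigr),\label{eq:drift}\\
 \cV\Phi_J&=O\bigl(j^{-\ell}+j^{-1}(\Delta_{\ell+1}+\eps\Delta_2)\bigr).\label{eq:var}
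\end{align}
\end{lemma}
\begin{proof}
Regard $\Phi=\Phi_J$ as a multilinear polynomial in the $w_e$. Let $\nabla_A\Phi$ be its change when $w_e$ and $w_{e'}$ are exchanged, and define $\nabla_B$ likewise. A switching has $\mathrm d\Phi=\nabla_A\Phi+\nabla_B\Phi+\nabla_A\nabla_B\Phi$. Accordingly $\cL\Phi=\cL_0\Phi+\cL_1\Phi$, where $\cL_0=\frac1n\sum_{\{x,y\}}\sum_A\nabla_A$ and $\cL_1$ collects the mixed terms.

\emph{The operator $\cL_0$.} It acts on a copy of $J$ by replacing a vertex $x$ of one edge by a vertex $y$, at rate $1/n$, provided that the new edge is not already in the copy. There are four cases.
\begin{itemize}
\item If $\deg x=1$ and $y$ is new, the terms cancel on summing over copies.
\item If $\deg x\ge2$ and $y$ is new, we get $\frac1n[\Gamma]-(1-v(J)/n)[J]$.
\item If $\deg x\ge2$ and $y\in V(J)$, we get $\frac1n([\Gamma]-[J])$.
\item If $\deg x=1$ and $y\in V(J)$, we get $O(1)[\Gamma']-\frac1n[J]$, after deleting the isolated vertex $x$.
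\end{itemize}
Both $\Gamma$ and $\Gamma'$ have $\ell$ distinct edges and no isolated vertex. We have $\chi(\Gamma)\ge-1$ and $\omega(\Gamma)\le\omega(J)+1$. We also have $\chi(\Gamma')\ge0$, $\omega(\Gamma')\le\omega(J)$ and $v(\Gamma')<v(J)$. Apply Lemma \ref{lem:reduce} and multiply by $n^{1-\omega(J)}$. Apart from $-i_J\Phi_J$, an $\ell$-edge term $\Phi_{J'}$ has coefficient $O(1)$ if $J'\prec J$, and $O(1/n)$ otherwise. So
\begin{equation}\label{eq:L0}
 \cL_0\Phi=-i_J\Phi+O\Bigl(j^{-\ell/2}+\eps\Delta_2+\sum_{J'\prec J}|\Phi_{J'}|\Bigr).
\end{equation}

Define polynomials $\Phi^A$ and $\Phi^{AB}$ by $\nabla_A\Phi=(w_e-w_{e'})\Phi^A$ and $\nabla_A\nabla_B\Phi=(w_e-w_{e'})(w_f-w_{f'})\Phi^{AB}$. Summing over $x\ne y$ and all $(s-1)$-sets $A\ne B$ avoiding $x,y$, put
\[
 S_1=\frac1n\sum_{x,y,A}\bar w_e(\Phi^A)^2,\qquad S_2=\frac1n\sum_{x,y,A,B}\bar w_e\bar w_f(\Phi^{AB})^2,\qquad S_3=\frac1n\sum_{x,y,A,B}\bar w_e\bar w_f\Phi^{AB}.
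\]
\begin{claim}\label{cl:S}
$S_1=O(j^{1-\ell}+\Delta_{\ell+1}+\eps\Delta_2)$, $S_2=O(j^{2-\ell}+\Delta_2)$ and $S_3=O(j^{1-\ell/2}+\Delta_2)$.
\end{claim}
{\em Proof of Claim \ref{cl:S}}\\
A monomial of $\bar w_e\bar w_f\Phi^{AB}$ comes from a copy of $J$ containing exactly one of $e,e'$ and exactly one of $f,f'$. These two edges are replaced by $e$ and $f$, each either ordinary or blank. The resulting diagram $\Gamma_1$, whose vertex set includes $x$ and $y$, has $\ell$ distinct edges and at most $v(J)+1$ vertices. So $\chi(\Gamma_1)\ge-1$. Identifying $x$ with $y$ turns $\Gamma_1$ into a quotient of $J$, so $\omega(\Gamma_1)\le\omega(J)+1$. The same holds for $\bar w_e\Phi^A$.

A square gives a union $\Gamma$ of two such diagrams $\Gamma_1,\Gamma_2$, both containing $x$ and $y$. The same identification shows that $\omega(\Gamma)\le2\omega(J)$. A component of $\Gamma_2$ that meets $\Gamma_1$ can be added edge by edge without lowering $\chi$, and any other component is a component of $J$. So $\chi(\Gamma)\ge-1$.

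Thus each $S_i$ is a sum of boundedly many terms $\beta[\Gamma]$ with $\beta=O(\min\{n^{1-\omega(\Gamma)},n^{\chi(\Gamma)}\})$. The number of ordinary edges is at least $2\ell-2$, $2\ell-4$ and $\ell-2$ respectively. Now \eqref{eq:diag} proves the claim, except for the terms of $S_1$ in which $\ell=2$ and $e$ is blank. In such a term an ordinary edge contains two vertices of $A\cup\{x,y\}$. So rules (i) and (ii) give a factor $O(1)$, while $\beta=O(1/n)$. The last part of Lemma \ref{lem:reduce} bounds the term by $O(1/j+\Delta_2/n)$.\\
{\em End of proof of Claim \ref{cl:S}}

Using $1/D_{xy}\le1$ in the mixed term gives $\cV\Phi\le3(S_1/j+S_2/j^2)$. This proves \eqref{eq:var}.

\emph{The operator $\cL_1$.} Put $\theta=j/D_{xy}$ if $A\in\cD_{xy}$ and $B\in\cD_{yx}$, and $\theta=0$ otherwise. Then
\[
 \cL_1\Phi=\frac1{2nj}\sum_{x,y,A,B}\theta\,\bar w_e\bar w_f\Phi^{AB}.
\]
For fixed $x,y$ we have $\sum_{A,B}\bar w_e\bar w_f(\theta-1)^2\le2(1-D_{xy}/j)$. By Cauchy--Schwarz,
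\begin{equation}\label{eq:L1}
 |\cL_1\Phi|\le\frac{|S_3|+\sqrt{\Omega S_2}}j,\qquad \Omega:=\frac1n\sum_{x\ne y}\Bigl(1-\frac{D_{xy}}j\Bigr)=s-1+\frac jn\sum_{x,y,A}\bar w_e\bar w_{e'} .
\end{equation}
The diagrams in the last sum are connected and have $\chi=s-3\ge0$. By \eqref{eq:diag} and Lemma \ref{lem:large},
\begin{equation}\label{eq:Omega}
 \Omega=O\bigl(1+\tfrac jn(1+\Delta_2)\bigr)=O(\eps j).
\end{equation}
If $\ell\ge3$, then \eqref{eq:L1} gives $\cL_1\Phi=O(\sqrt\eps(j^{-1}+\Delta_2))$. If $\ell=2$ and $j\le n$, it gives $\cL_1\Phi=O((1+\Delta_2)/j)$.

Finally let $\ell=2$ and $j>n$. Then $\Phi^{AB}$ is bounded, and vanishes unless $A$ meets $B$. The pairs $(x,y)$ with $D_{xy}\ge j/2$ contribute at most $\frac C{nj}\sum_{e\cap f\ne\emptyset}\bar w_e\bar w_f=O(1/j)$. There are at most $2n\Omega$ other pairs. For each of them, a given $B$ meets at most $Cj(1/n+\|W_{x\cdot}\|_2)$ sets $A\in\cD_{xy}$, where $W_{x\cdot}$ is a row of $W$. So the pair contributes at most $\frac C{nj}(1/n+\|W_{x\cdot}\|_2)$. By Cauchy--Schwarz,
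\[
 |\cL_1\Phi|\le\frac Cj\bigl(1+\sqrt{\Omega\tr W^2}\bigr).
\]
By \eqref{eq:diag}, $\tr W^2=O(n/j+\Delta_2)$. So \eqref{eq:Omega} gives $\Omega\tr W^2=O(1+\eps j\Delta_2)$, and $\cL_1\Phi=O(1/j+\eps\Delta_2)$. Together with \eqref{eq:L0}, this proves \eqref{eq:drift}.
\end{proof}

\begin{lemma}\label{lem:exp}
For each fixed $\lambda>0$, uniformly in $k\le j\le N/2$,
\[
 \E_{P_j}\bigl[\exp(\lambda j\Delta_2+\lambda j\Delta_3\log^2n);\ G\text{ good}\bigr]=O(1).
\]
\end{lemma}
\begin{proof}
Fix $q$ with $\eps^{-2q}\ge n^{s+3}$, and put $T=\eps^{-4q}n^{-1}\tr W^{2q}$. Then $T\le1$ if $G$ is good, and $T\ge n^{s+2}$ if $\|W\|>\eps$. By \eqref{eq:trace}, $\cL T\le C$ everywhere.

Take a core $J_0$ with at most $\ell_0$ edges, and now let $1\le|\lambda|\le\log^3n$. Define
\[
 Z=\E_{P_j}e^{\lambda j\Phi_{J_0}-T},\qquad \rho=Z^{-1}e^{\lambda j\Phi_{J_0}-T},\qquad \langle g\rangle=\E_{P_j}[\rho g].
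\]
We show that $\log Z\le C\lambda^2$ if $\ell(J_0)=2$, and $\log Z\le1$ if $\ell(J_0)\ge3$. The lemma then follows from H\"older's inequality.

By Lemmas \ref{lem:large} and \ref{lem:norm}, the event $\|W\|>\eps$ has $\rho$-probability at most $e^{-n}$. The functions averaged below are polynomially bounded, so we may apply Lemma \ref{lem:drift} inside $\langle\cdot\rangle$.

Put $\delta_\ell=j\langle\Delta_\ell\rangle$, $u=1+\delta_2$ and $I=-\langle\cL\log\rho\rangle$. By \eqref{eq:dir}, $I\ge0$. By \eqref{eq:drift} and $\cL T\le C$,
\begin{equation}\label{eq:I}
 1+I\le C|\lambda|u .
\end{equation}
For $a,b>0$ we have $(a-b)^2\le(a-b)(\log a-\log b)(a+b)/2$. So \eqref{eq:dir} and Cauchy--Schwarz give $|\langle\cL g\rangle|\le\sqrt{I\langle\cV g\rangle}$ for every $g$.

Apply this to $g=\sqrt{\varsigma^2+\Phi_J^2}$, where $\varsigma^2=j^{-\ell}+\langle\cV\Phi_J\rangle$ and $\ell=\ell(J)$. We have $\cV g\le\cV\Phi_J$. Taylor's theorem gives
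\[
 \cL g\le-i_J(|\Phi_J|-\varsigma)+|\cL\Phi_J+i_J\Phi_J|+\cV\Phi_J/(2\varsigma).
\]
Therefore $\langle|\Phi_J|\rangle\le C\varsigma\sqrt{1+I}+\langle|\cL\Phi_J+i_J\Phi_J|\rangle$. Insert Lemma \ref{lem:drift} and \eqref{eq:I}, and use induction along $\prec$. For $2\le\ell\le\ell_0$ this gives
\[
 \delta_\ell\le\delta_{\ell+1}+C\sqrt{|\lambda|u\,(j^{2-\ell}+\delta_{\ell+1}+\eps u)}+C\one_{\ell=2}+C\sqrt\eps\,u .
\]
Start from $\delta_{\ell_0+1}=jn^{-2s}$. Downward induction gives $\delta_3\le n^{-c}u$. The case $\ell=2$ then reads $u\le C\sqrt{|\lambda|u}+o(u)$, so $u\le C|\lambda|$. Finally $\langle\log\rho\rangle\ge0$ gives $\log Z\le|\lambda|\delta_{\ell(J_0)}$, as required.
\end{proof}

\section{Chains of hypergraphs and the change of measure}\label{sec:chain}
For $k\le j\le N-k$ and $G\in\cR_j$, put
\[
 h_j=e^{\bar X/j},\qquad \tilde h_j=e^{\bar X/(N-j)},\qquad \eta=C(\eps^{1/3}\Delta_2+\Delta_3),\qquad \xi_j=\frac1{j_*\log^2n}.
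\]
Here $\Delta_2$ and $\Delta_3$ are computed for the sparser of $G$ and $G^c$. They are at least their values for the denser one, since the two weights $w$ are proportional. Note that $\sum_j\xi_j=o(1)$. Lemma \ref{lem:step}, applied to $G$ and to $G^c$, says that for good $G$,
\begin{equation}\label{eq:updown}
 \sum_{M\subseteq G}h_{j-1}(G-M)=y_jh_j(G)e^{\pm\eta(G)},\qquad \sum_{M\subseteq G^c}\tilde h_{j+1}(G+M)=y_{N-j}\tilde h_j(G)e^{\pm\eta(G)},
\end{equation}
where $\pm\eta$ denotes a number in $[-\eta,\eta]$.

Let $\Sigma_j$ be the sum of $h_j\tilde h_j$ over the good members of $\cR_j$, and let $\nu_j=h_j\tilde h_j/\Sigma_j$ be the corresponding law on them. By Lemma \ref{lem:exp}, all fixed positive and negative moments of $h_j$ and $\tilde h_j$ on the good set are bounded under $P_j$. Call $G$ \emph{very good} if $\|\widetilde G\|_*\le\eps^2j_*/2$. A perfect matching has $\|\widetilde M\|_*=O(1)$, so adding or removing one from a very good hypergraph leaves a good one. Lemmas \ref{lem:norm} and \ref{lem:exp} give, for fixed $\lambda$,
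\begin{equation}\label{eq:nu}
 \E_{\nu_j}e^{\lambda\eta/\xi_j}=O(1),\qquad \nu_j(G\text{ is not very good})=O(\xi_j).
\end{equation}
For $k\le b\le N-k$, a \emph{good chain} is a sequence $G_k\subset G_{k+1}\subset\dots\subset G_b$ of good hypergraphs $G_j\in\cR_j$.

\begin{lemma}\label{lem:mu}
There is a measure $\mu$ on good chains, of total mass $1-o(1)$, under which the law of each $G_j$ is at most $(1+o(1))\nu_j$. It has the form
\[
 \mu(G_k,\dots,G_b)=\Xi^{-1}h_k(G_k)\tilde h_b(G_b)e^{-S},\qquad \Xi=\Theta\Bigl(|\cR_k|\prod_{j=k}^{b-1}y_{N-j}\Bigr),
\]
where $S\ge0$, $\E_\mu S=o(1)$, and $\E_\mu e^{\lambda S}=O(1)$ for each fixed $\lambda$.
\end{lemma}
\begin{proof}
Consider the pairs $G'\subset G$ of good hypergraphs of degrees $j-1$ and $j$. Give each the weight $h_{j-1}(G')\tilde h_j(G)$, and let $\Pi_j$ be the total weight. Summing in either order, \eqref{eq:updown} and \eqref{eq:nu} give
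\begin{equation}\label{eq:double}
 \Pi_j=(1+O(\xi_j))\,y_j\Sigma_j=(1+O(\xi_j))\,y_{N-j+1}\Sigma_{j-1}.
\end{equation}
On these pairs define
\[
 p(G,G')=\frac{h_{j-1}(G')}{y_jh_j(G)}\,e^{-\eta(G)-\eta(G')}.
\]
By \eqref{eq:updown} and \eqref{eq:double}, $\sum_{G'}p(G,G')\le1$ and $\sum_G\nu_j(G)p(G,G')\le(1+O(\xi_j))\nu_{j-1}(G')$. Using $e^{-x}\ge1-x$, we also have
\[
 \sum_{G,G'}\nu_j(G)p(G,G')\ge\frac{\Pi_j}{y_j\Sigma_j}-\E_{\nu_j}\eta e^\eta-2\E_{\nu_{j-1}}\eta e^\eta=1-O(\xi_j).
\]
Start from $\nu_b$ and move downwards with transition probabilities $p$, killing the process with the leftover probability. The law at level $j$ is at most $(1+o(1))\nu_j$, so the process is killed there with probability $O(\xi_j)$. Let $\mu$ be its law restricted to survival. It has the stated form with $\Xi=\Sigma_b\prod_{j=k+1}^by_j$ and $0\le S\le2\sum_j\eta(G_j)$. The estimate for $\Xi$ follows from \eqref{eq:double} and $\Sigma_k=\Theta(|\cR_k|)$.

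By \eqref{eq:nu}, $\E_\mu S=O(\sum_j\xi_j)$. By convexity, for $\lambda>0$,
\[
 e^{\lambda S}\le\sum_j\frac{\xi_j}{\sum_i\xi_i}\,e^{2\lambda\eta(G_j)/\xi_j},
\]
and \eqref{eq:nu} bounds the expectation of the right side.
\end{proof}

We will use the following consequence of H\"older's inequality. Suppose that a function of $G_j$ is bounded in $L^p(P_j)$. Then it is bounded in $L^{p'}(\mu)$ for $p'<p$, even after multiplication by $e^S$, $1/h_k$ and $1/\tilde h_b$.

Now let $k\le r<N$ and $d=N-r$. For $(M_1,\dots,M_r)\in\cT_r$ put $G_j=M_1\cup\dots\cup M_j$. We distinguish two cases.

\emph{Case A: $d\ge k$.} Put $b=r$, $g=1$ and $E=1$.

\emph{Case B: $d<k$.} Put $b=N-k^2$. Call $(G_r^c,M_{b+1},\dots,M_r)$ the \emph{ending} of the tuple; it decomposes $G_b^c$. More generally, an ending is any list of a member of $\cR_d$ and $k^2-d$ perfect matchings, all edge-disjoint. Let $E$ be the number of endings divided by $|\cR_b|$, and put $g=L_{k^2,d}(G_b^c)$.

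In both cases put $f=L_k(G_k)$, and call the tuple good if $G_k,\dots,G_b$ is a good chain. Each good chain comes from exactly $fgE|\cT_k|/|\cR_k|$ tuples.

By Lemma \ref{lem:small}(b) there is $c_*=c_*(n)$ such that $f/(c_*h_k)\to1$ in $P_k$-probability. We have $c_*=\Theta(1)$, since $\log f$ and $\log h_k$ are tight. Put
\[
 u=\frac{fe^S}{c_*h_k},\qquad v=\frac g{\tilde h_b}.
\]
For any set $\mathcal A$ of good chains, Lemma \ref{lem:mu} gives
\begin{equation}\label{eq:change}
 \#\{\text{tuples with chain in }\mathcal A\}=\mathcal N\,\E_\mu[uv;\mathcal A],\qquad \mathcal N=\Theta\Bigl(E\,|\cT_k|\prod_{j=k}^{b-1}y_{N-j}\Bigr).
\end{equation}
Here $u\to1$ in $\mu$-probability. By Lemma \ref{lem:small}(a), $g$ has mean one and bounded second moment under $P_b$. So $v$ is bounded in $L^{3/2}(\nu_b)$, and $\E_\mu v=\E_{\nu_b}v+o(1)=\Theta(1)$. It follows that
\begin{equation}\label{eq:lower}
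 |\cT_r|\ge c\mathcal N .
\end{equation}
Now $|\cT_k|\sim T_s(n)^k$ and $\log y_j=\varphi(j)+O(\eps n)$. In Case B, $\log E\ge-\log|\cR_{k^2}|\ge-Ck^2n\log n$. Taking $\gamma=1/10$ in \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:crude}
 \log|\cT_r|\ge\sum_{j<r}\varphi(N-j)-Crnk^{-1/10}.
\end{equation}

\section{Mutual contiguity}\label{sec:end}
Inequality \eqref{eq:crude} no longer involves $\gamma$. We keep it, and from now on use everything else with $\gamma=1/200$.

\begin{lemma}\label{lem:good}
In both cases, a tuple with law $Q_r$ is good w.h.p.
\end{lemma}
\begin{proof}
Let $t=\lfloor k^{1/3}\rfloor$. We first prove that
\begin{equation}\label{eq:t}
 \E_{Q_r}\|\widetilde G_t/t\|_*=O(k^{-1/60}).
\end{equation}
By exchangeability, $G_t$ is distributed as the union of $t$ matchings sampled from the tuple. We may sample with replacement, at a cost $O(t^2/r)$. The matrix Hoeffding inequality \cite{Tro} says that an average of $t$ independent symmetric $n\times n$ matrices of bounded norm deviates from its mean by $O(\sqrt{\log n/t})$ in expected norm. Here the mean is the matrix $W$ of $G_r$, which Lemma \ref{lem:norm} controls. This deals with the operator norm in \eqref{eq:t}.

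For $\|\cdot\|_\square$ we use entropy. The number $Y(G)$ of perfect matchings of any $G\in\cR_j$ satisfies
\begin{equation}\label{eq:luria}
 \log Y(G)\le\varphi(j)+Cn\,(n^{s-2}/j)^{1/(s-1)};
\end{equation}
see the appendix. Let $\mathrm H(i)$ be the entropy of $(M_1,\dots,M_i)$ under $Q_r$. The increment $\mathrm H(i+1)-\mathrm H(i)$ is at most the right side of \eqref{eq:luria} with $j=N-i$. The error terms for $i<r$ sum to $O(rn^{1-1/(s-1)})$. Put $t'=\min\{r,\lceil Nk^{-1/20}\rceil\}$. By \eqref{eq:crude},
\[
 \mathrm H(t')\ge\sum_{i<t'}\varphi(N-i)-Crnk^{-1/10}\ge t'\bigl(\log T_s(n)-Cnk^{-1/20}\bigr).
\]
By exchangeability $\mathrm H$ is concave, so the same bound holds for $t$. Thus $(M_1,\dots,M_t)$ has relative entropy $D=O(tnk^{-1/20})$ with respect to independent uniform matchings.

For independent matchings, Azuma's inequality gives \eqref{eq:cut} with $j=t$. An event of probability $p$ under that law has $Q_r$-probability at most $(D+1)/\log(1/p)$. Hence $Q_r(\|\widetilde G_t/t\|_\square>k^{-1/60})=O(k^{-1/60})$. The norm is bounded, so \eqref{eq:t} follows.

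The averages $\widetilde G_j/j$ form a reverse martingale. By \eqref{eq:t} and Doob's inequality, w.h.p.\ $\|\widetilde G_j\|_*\le\eps^2j/2$ for all $t\le j\le r$, since $\eps^2=k^{-1/100}$. This settles the levels $j\le N/2$. For $N/2<j\le b$, write
\[
 \widetilde G_j=\widetilde G_r-\sum_{i>j}\widetilde M_i .
\]
Apply Doob's inequality to the reversed tuple. W.h.p.\ the sum has norm at most $\eps^2(r-j)/2+O(t)$ for all $j$. In Case A, w.h.p.\ $\|\widetilde G_r\|_*\le d^{3/4}$ by Lemma \ref{lem:norm}. In Case B, $\|\widetilde G_r\|_*=O(k)$ and $N-j\ge k^2$. So in both cases $\|\widetilde G_j\|_*\le\eps^2(N-j)$.
\end{proof}

\begin{lemma}\label{lem:tight}
$f$ is tight under $Q_r$.
\end{lemma}
\begin{proof}
In Case A, $uv$ is bounded in $L^{3/2}(\mu)$ and $f$ is tight under $\mu$. The assertion follows from \eqref{eq:change}, \eqref{eq:lower} and Lemma \ref{lem:good}.

In Case B we only have second moments for both $f$ and $g$, so we use symmetry. Choose five disjoint blocks of $k$ matchings in the ending. Let $f_1,\dots,f_5$ be the values of $L_k$ on their unions, and put $f_{\min}=\min\{f_1,\dots,f_4\}$. By exchangeability,
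\begin{equation}\label{eq:five}
 Q_r(f>A)=Q_r(f_5>A)\le5\,Q_r(f_5>A,\ f\le f_{\min}).
\end{equation}
Let $\E'$ denote expectation over a uniform ending, and put $\psi=f_{\min}\one_{f_5>A}$. The law of a uniform ending is at most $1+o(1)$ times the law with independent parts. Under the latter, the $f_i$ are independent, if we set $L_k=0$ on non-simple unions. They satisfy $\Pp(f_i>x)\le\E_{P_k}L_k^2/x\le C/x$. Hence $\E'\psi^3\le C/A$.

Put $g_\psi=g\,\E'[\psi\mid G_b]$. Since $\E'g=\E_{P_b}g^2=O(1)$, Jensen's inequality and Cauchy--Schwarz give
\[
 \E_{P_b}g_\psi^{3/2}\le\E'[g^{1/2}\psi^{3/2}]\le CA^{-1/2}.
\]
Count as in \eqref{eq:change}, bounding $f$ by $f_{\min}$. The number of good tuples in the last event of \eqref{eq:five} is at most
\[
 \mathcal N\,\E_\mu\Bigl[\frac{g_\psi e^S}{c_*h_k\tilde h_b}\Bigr]\le C\mathcal NA^{-1/3}.
\]
By \eqref{eq:lower} and Lemma \ref{lem:good}, $Q_r(f>A)\le CA^{-1/3}+o(1)$.
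\end{proof}

\paragraph{The likelihood ratio.}
For fixed $A$, the function $uv\one_{f\le A}$ is bounded in $L^{3/2}(\mu)$. By \eqref{eq:change} and Lemma \ref{lem:good},
\[
 \E_\mu[uv;f>A]\le(Q_r(f>A)+o(1))\,\E_\mu uv .
\]
So Lemma \ref{lem:tight} gives $\E_\mu uv=O(1)$, and then shows that $uv$ is uniformly integrable. Since $u\to1$ in probability, $\E_\mu|uv-v|\to0$. The law of $G_b$ under $\mu$ is within $o(1)$ of $\nu_b$. Therefore the law of $G_b$ under $Q_r$ is within total variation distance $o(1)$ of the law proportional to $v\nu_b$, that is, to
\begin{equation}\label{eq:final}
 g\,h_b\,\one_{\rm good}\,P_b .
\end{equation}

In Case A we have $g=1$ and $b=r$. The positive and negative moments of $h_r$ on the good set are bounded, so \eqref{eq:final} is mutually contiguous to $P_r$. Also $L_r$ is w.h.p.\ $1+o(1)$ times a constant multiple of $e^{X/r}$. If $r\sim N$, then $h_r=\tilde h_r^{\,d/r}\to1$ in probability, so the total variation distance tends to zero.

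In Case B, Lemma \ref{lem:large} applied to $G_b^c$ gives $\bar X/b=O(k^4n/N)=o(1)$. So the law of $G_b$ is within $o(1)$ of $gP_b$. Given $G_b$, the ending is uniform among those that decompose $G_b^c$. Hence the ending is within $o(1)$ of a uniform ending, whose parts are within $o(1)$ of being independent and uniform. In particular, the law of $G_r$ is within $o(1)$ of $P_r$. Here too $\bar X/r=o(1)$. With $d=1$, exchangeability gives Theorem \ref{thm:bar}.

\paragraph{Sufficiency.}
By passing to subsequences, we may assume that one of the following holds for all $n$.
\begin{itemize}
\item $r$ is constant and satisfies \eqref{eq:cond}. This is \cite[Theorem 1]{FP}.
\item $r\to\infty$ and $r<k$. By Lemma \ref{lem:small}, $L_r$ is bounded in $L^2$ and has a strictly positive limit in distribution. This gives mutual contiguity, and Lemma \ref{lem:small}(b) gives the formula in Theorem \ref{thm:ratio}.
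\item We are in Case A or in Case B.
\item $r=N$, when the two models coincide.
\end{itemize}
This proves Theorem \ref{thm:ratio} and the ``if'' part of Theorem \ref{thm:main}(a).

For independent matchings, the $\binom r2$ events $M_a\cap M_b\ne\emptyset$ are pairwise independent by symmetry. Each has probability $(1+o(1))m/N=\Theta(n^{2-s})$. By the first and second moment methods, $U_{n,r,s}$ is simple w.h.p.\ if and only if $r=o(n^{s/2-1})$. So (b) follows from (a).

\paragraph{Necessity.}
Suppose that \eqref{eq:cond} fails for infinitely many $n$. Then it fails along a subsequence on which $r$ is constant. We cannot have $f_{r,s}=0$, that is, $(r!)^s=r^{r(s-1)}$: for $r\ge3$ only the left side is divisible by $r-1$, and $r=2$ would force $s=2$. So $f_{r,s}<0$. By (BG) and \eqref{eq:stirling}, the expected number of ordered 1-factorisations of $H_{n,r,s}$ is
\[
 \frac{|\cT_r|}{|\cR_r|}=O\Bigl(\frac{(r!)^nT_s(n)^r}{T_s(rn)}\Bigr)=O(e^{nf_{r,s}})=o(1).
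\]
But $U^*_{n,r,s}$ always has a 1-factorisation. This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Proof of \eqref{eq:luria}}
This is Luria's argument \cite[Theorem 3.1]{Lur}, with the error term made explicit. Assume $Y(G)>0$ and let $M$ be a uniform perfect matching of $G$. Give the vertices independent uniform labels in $[0,1]$. In decreasing order of labels, reveal the edge of $M$ at each vertex.

Fix $M$, and suppose that $v$ has label $x$. Its edge is still unknown at its turn with probability $x^{s-1}$. Given this, an edge of $G$ at $v$ that meets $s$ different edges of $M$ avoids all revealed edges with probability $x^{s(s-1)}$. Let $b_v$ be the number of other edges at $v$. Each of them contains a pair of vertices lying in an edge of $M$. So the average of the $b_v$ is at most $\bar b=Cn^{s-2}$. The chain rule and Jensen's inequality give
\[
 \log Y(G)\le n\int_0^1x^{s-1}\log(jx^{s(s-1)}+\bar b)\,dx=\varphi(j)+m\int_0^1\log\Bigl(1+\frac{\bar b}{ju^{s-1}}\Bigr)du .
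\]
Since $s\ge3$, the last integral converges when extended to $(0,\infty)$. By scaling it is $O((\bar b/j)^{1/(s-1)})$.

\begin{thebibliography}{99}
\bibitem{Bar} Zs.~Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, North-Holland (1975), 91--108.
\bibitem{Barv} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer (2016).
\bibitem{BG} V.~Blinovsky and C.~Greenhill, Asymptotic enumeration of sparse uniform hypergraphs with given degrees, \emph{European J. Combin.} 51 (2016); arXiv:1306.2012.
\bibitem{BC} A.~Bristiel and P.~Caputo, Entropy inequalities for random walks and permutations, arXiv:2109.06009.
\bibitem{Cha} S.~Chatterjee, Stein's method for concentration inequalities, \emph{Probab. Theory Related Fields} 138 (2007), 305--321.
\bibitem{CGL} Y.~Cheng, S.~Glock and A.~Lane, On the factorization of Dirac hypergraphs, arXiv:2611.27781.
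\bibitem{Cook} N.~A.~Cook, Discrepancy properties for random regular digraphs, arXiv:1410.5595.
\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez, Contiguity of unions of perfect matchings and random regular uniform hypergraphs, arXiv:2611.16160.
\bibitem{Gao} P.~Gao, The number of perfect matchings, and the nesting properties, of random regular graphs, arXiv:2104.11850.
\bibitem{GW} Z.~Gao and N.~C.~Wormald, Asymptotic normality determined by high moments, and submap counts of random maps, \emph{Probab. Theory Related Fields} 130 (2004), 368--376.
\bibitem{God} C.~D.~Godsil, Hermite polynomials and a duality relation for matchings polynomials, \emph{Combinatorica} 1 (1981), 257--262.
\bibitem{HLMPW} L.~Hollom, L.~Lichev, A.~Mond, J.~Portier and Y.~Wang, Monotonicity and decompositions of random regular graphs, arXiv:2505.22875.
\bibitem{HZ} J.~Hou and Y.~Zhang, Resolutions of random designs and regular hypergraphs, arXiv:2612.35504.
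\bibitem{Jan} S.~Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995), 369--405.
\bibitem{Kwan} M.~Kwan, Almost all Steiner triple systems have perfect matchings, arXiv:1611.02246.
\bibitem{Lur} Z.~Luria, New bounds on the number of $n$-queens configurations, arXiv:1705.05225.
\bibitem{MRRW} M.~Molloy, H.~Robalewska, R.~W.~Robinson and N.~C.~Wormald, 1-factorizations of random regular graphs, \emph{Random Structures Algorithms} 10 (1997), 305--321.
\bibitem{Tro} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\end{thebibliography}
\end{document}
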